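\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\K}{\overline{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[section]

\begin{document}
\title{Euclidean Minima in Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

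\begin{abstract}
The Euclidean minimum and the inhomogeneous minimum of a ring of
$S$-integers are known to coincide in all number fields, and in
function fields if $\# S \le 2$. We show that the equality fails
in the remaining case: in every positive characteristic there are
function fields with $\# S = 3$ for which the quotient of the two
minima is arbitrarily large. We also prove that neither minimum
is computable.
\end{abstract}

\section*{Introduction}

Let $K$ be a global field, $S$ a finite non-empty set of places
containing the archimedean ones, and $\OO_S$ the ring of
$S$-integers. We embed $K$ into $\K = \prod_{v \in S} K_v$ and put
$N(\xi) = \prod_{v \in S} |\xi_v|_v$, where the absolute values are
normalized so that $N(\alpha) = \#(\OO_S/\alpha\OO_S)$ for non-zero
$\alpha \in \OO_S$. For a fractional ideal $\fa$ and $\xi \in \K$ let
$$ M(\xi,\fa) = \inf\,\{N(\xi-\alpha) : \alpha \in \fa\}, $$
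and write $M(\xi) = M(\xi,\OO_S)$. The numbers
$$ M(K) = \sup_{\xi \in K} M(\xi), \qquad
   M(\K) = \sup_{\xi \in \K} M(\xi) $$
are called the {\em Euclidean minimum} and the {\em inhomogeneous
minimum} of $\OO_S$. The first measures how small the remainder of a
division can be made. The second is the one that is bounded by
covering a fundamental domain with translates of
$V_\kappa = \{\xi \in \K : N(\xi) < \kappa\}$. Obviously
$M(K) \le M(\K)$, and one would like to know whether equality holds.

For real quadratic fields this was proved by Barnes and
Swinnerton-Dyer \cite{BSD}, who conjectured that $M(\K)$ is even
attained at a point of $K$. Lenstra \cite{Len} took up the problem
for arbitrary global fields; he asked whether a norm-Euclidean ring
always satisfies $\K = \OO_S + V_1$, and he recorded that the two
minima agree whenever $\# S \le 2$ (see also van der Linden
\cite{Lin}). For number fields with $\# S \ge 3$, the work of Cerri
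\cite{Cer} and McGown \cite{McG} shows that $M(\K)$ is attained at a
point of $K$. Thus $M(K) = M(\K)$ is a theorem except for function
fields with $\# S \ge 3$.

Cerri and McGown use Berend's ideas \cite{Ber} on the rigidity of
the action of the units on $\K/\OO_S$. It is known that rigidity
breaks down in positive characteristic (cf.\ Kitchens and Schmidt
\cite{KS} and Einsiedler \cite{Ein}). This does not decide our
question, because the set where $M(\xi)$ is maximal is not an
arbitrary invariant set: it is prescribed by the norm, and a single
point of $K$ in it forces equality.

We are going to construct function fields with $\# S = 3$ in which
this set does not meet $K$. For a suitable $\kappa$ we then have
$K \subset \OO_S + V_\kappa$ but $\K \ne \OO_S + V_\kappa$. The
construction does not allow us to take $\kappa = 1$, so Lenstra's
question remains open for this particular value.

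\section{Euclidean minima and tilings}

We will prove the following result:

\begin{thm}\label{T1}
For every prime $p$ and every $c > 1$ there exist a global function
field $K$ of characteristic $p$ and a set $S$ of three places such that
$$ M(\K) \ge c \cdot M(K) > 0. $$
Moreover, there is no algorithm that decides, given a field $K$ of
characteristic $p$, a set $S$ of three places and a rational number
$\kappa$, whether $M(K) \ge \kappa$. The same is true for $M(\K)$.
\end{thm}

Recall that a {\em tile set} is a finite set $\tau$ of unit squares
with coloured sides, and that a tiling is a map $\Z^2 \lra \tau$ in
which adjacent sides have the same colour. Throughout, {\em periodic}
means invariant under a group of translations of finite index.
Berger \cite{Bg} showed that the existence of a tiling is
undecidable, and that some tile sets admit tilings but no periodic
ones. Gurevich and Koryakov \cite{GK} showed that the existence of a
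periodic tiling is undecidable as well. Hence Theorem \ref{T1} is a
consequence of

\begin{thm}\label{T2}
Given a prime $p$, an integer $c > 1$ and a tile set $\tau$, one can
effectively construct a function field $K$ of characteristic $p$, a
set $S$ of three places and a power $\kappa$ of $p$ such that
\begin{enumerate}
\item[i)] $M(\K) \ge \kappa$ if $\tau$ admits a tiling, and
      $M(\K) \le \kappa/c$ otherwise;
\item[ii)] $M(K) \ge \kappa$ if $\tau$ admits a periodic tiling, and
      $M(K) \le \kappa/c$ otherwise.
\end{enumerate}
\end{thm}

Our fields will be extensions of a rational function field with only
one place above each of $0$, $1$ and $\infty$. A point of $\K/\OO_S$
is then a finite collection of two-dimensional arrays obeying the
rule of Pascal's triangle, and the points of $K$ are the periodic
ones. In Sections \ref{S2}--\ref{S4} we encode tilings by local
conditions on such arrays. In Section \ref{S5} these conditions are
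turned into a covering problem for a lattice, and in Section \ref{S6}
this lattice is built into a ring of integers.

\section{Layers}\label{S2}

Put $q = p^2$, $\F = \F_q$, $k = \F(t)$ and
$R = \F[t, t^{-1}, (1-t)^{-1}]$. For $i = 1, 2, 3$ let $\ord_i$ denote
the order at $t = 0, 1, \infty$, and let $k_i$ be the corresponding
completion of $k$. The group
$$ G = \{ n = (n_1,n_2,n_3) \in \Z^3 : n_1+n_2+n_3 = 0\} $$
has the basis $\eps_1 = (1,0,-1)$, $\eps_2 = (0,1,-1)$, and the units
$u^n = t^{n_1}(1-t)^{n_2}$ satisfy $\ord_i u^n = n_i$.

A {\em layer} is a map $x: G \lra \F$ with
$x(n) = x(n+\eps_1) + x(n+\eps_2)$ for all $n$; in other words, it
lists the values of an $\F$-linear form on $R$ at the units $u^n$.
Such arrays were introduced into dynamics by Ledrappier \cite{Led}.
A layer is periodic if and only if the linear form vanishes on a
non-zero ideal. Fixing $\omega \in \F \setminus \{0,1\}$, we get a
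periodic layer $\chi(n) = \omega^{n_1}(1-\omega)^{n_2}$ without zeros.
For every power $P$ of $p$ we have $t^P + (1-t)^P = 1$, hence
\begin{equation}\label{E1}
 x(n) = x(n+P\eps_1) + x(n+P\eps_2).
\end{equation}

Now let $Q$ be a power of $p$, and let $R_Q \simeq R$ be the subring
of $R$ obtained by replacing $t$ by $t^Q$. For $d \in G$ put
$x[d](n) = x(d+Qn)$; by (\ref{E1}) this is again a layer. We call a
subset of $G$ {\em $i$-separated} if the $i$-th coordinates of its
points are pairwise incongruent modulo $Q$.

\begin{lem}\label{L1}
Let $\cP$ be $i$-separated, and let a layer $y_d$ be given for each
$d \in \cP$. Then there is a layer $x$ with $x[d] = y_d$ for all
$d \in \cP$. It can be chosen periodic if the $y_d$ are periodic.
\end{lem}

\begin{proof}
Looking at $\ord_i$ we see that the $u^d$ are linearly independent
over $R_Q$. Thus the $y_d$ define a linear form on
$U = \bigoplus R_Q u^d$, which we extend to $R$. In the periodic case
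the form vanishes on $\fa U$ for a non-zero ideal $\fa$ of $R_Q$. By
Artin--Rees we have $U \cap \fa^m R \subseteq \fa U$ for some $m$, so
there is an extension that vanishes on $\fa^m R$.
\end{proof}

The next lemma says that information can be moved around inside a
layer by prescribing zeros. Whenever we say that an integer lies in
an interval modulo $Q$, we mean that it is congruent to an integer
in that interval.

\begin{lem}\label{L2}
Let $B \ge 1$ be an integer, and let $Q$ be sufficiently large in
terms of $p$ and $B$. Let $\cP$ be an $i$-separated set which is
divided into blocks. Assume that its points have the form $a + Qb$
with $a, b \in G \cap [-B,B]^3$, with the possible exception of two
points each of which is a block by itself. Then there is a finite
set $C \subset G$ with the following properties:
\begin{enumerate}
\item[i)] each $c \in C$ has at most one coordinate in $[-B,B]$
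      modulo $Q$;
\item[ii)] if $x[c] = 0$ for all $c \in C$, then $x[a] = \pm x[b]$
      whenever $a$ and $b$ lie in the same block;
\item[iii)] given one layer for each block, there is a layer $x$ such
      that $x[c] = 0$ for all $c \in C$ and such that $x[a]$ equals,
      up to sign, the layer given for the block of $a$. If the given
      layers are periodic, so is $x$.
\end{enumerate}
If $i = 3$, then all signs are positive.
\end{lem}

\begin{proof}
Call the vectors $\pm P\eps_1$, $\pm P\eps_2$, $\pm P(\eps_1-\eps_2)$
{\em steps} of size $P$. Two points $a$, $b$ that differ by a step are
vertices of a unique triangle as in (\ref{E1}); we call its third
vertex $c$ the {\em pivot} of the step. Then $x[c] = 0$ is equivalent
to $x[a] = \pm x[b]$, where the sign is negative only for the
direction $\eps_1-\eps_2$.

In each block we join one point to all the others by chains of
steps; at most $2B$ chains are needed. There is a basis $g, g'$ of
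$G$ consisting of steps with $i$-th coordinate $1$; for $i = 3$ it is
$-\eps_1, -\eps_2$. The difference of the two ends of a chain can be
written as a sum $s_1 + s_2 + \ldots$ of at most $4B$ steps $\pm g$,
$\pm g'$ and at most $4Bp$ steps $\pm \frac Qp g$, $\pm \frac Qp g'$.
Let $J \ge 4B(p+1)$ and $P > 20B$ be powers of $p$. We take the step
$Pg$ exactly $J$ times, insert $s_l$ after the $l$-th of these steps
as long as there is an $s_l$, and finish with the step $-JPg$.

Modulo $Q/p$, the $i$-th coordinate of an inner point of this chain
is within $5B$ of $lP$ for some $1 \le l \le J$. There are at most two
inner points for each $l$, and their $i$-th coordinates differ by
$\pm 1$ or $\pm Q/p$. Now reserve three values of $P$ for each chain,
in such a way that any two reserved values differ by a factor of at
least $2J$, and assume that $Q/p > 4JP$ for all of them. Each of the
two exceptional points of $\cP$ has the same $i$-th coordinate as an
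inner point for at most one value of $P$. Thus we can choose the
chains so that $\cP$ and the inner points together form an
$i$-separated set.

Let $C$ be the set of all pivots. Then ii) is clear, and iii) follows
from Lemma \ref{L1} by prescribing the given layers, with the
appropriate signs, along the chains. The pivot of a first or last
step differs from an end of the chain by a step of size $P$ or $JP$,
so two of its coordinates are outside $[-B,B]$ modulo $Q$. Any other
pivot shares its $i$-th coordinate with an inner point, since each
coordinate takes only two values on a triangle. This coordinate is
outside $[-2B,2B]$ modulo $Q$, and i) follows because the three
coordinates add up to $0$.
\end{proof}

By a {\em system} we mean finitely many unknown layers together with
finitely many rules, each of which forbids all translates of some
finite pattern of vanishing and non-vanishing entries. The solutions
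of a system form a compact set.

\section{Clocks}\label{S3}

A tiling cannot be written directly into layers, because the entries
on a segment of a layer determine those on a whole triangle. We will
write it on a sparse set, and this set is marked out by a system
that simulates itself. The idea of self-simulation is taken from
G\'acs \cite{Gac} and from Durand, Romashchenko and Shen \cite{DRS};
here it has to be made compatible with (\ref{E1}).

Fix $B = 2500$ and a $Q > 2B$ for which Lemma \ref{L2} holds. Put
$$ \delta = (1,1,-2), \qquad D = \{0,1,3,4\}, \qquad
   d_\alpha = 20\alpha\delta \quad (0 \le \alpha < 60). $$
The pairs $(\alpha,n)$ with $0 \le \alpha < 60$ and $n \in G$ are
called {\em vertices}; those with the same $n$ form a {\em cell}.
An {\em edge type} is a triple $E = (\alpha,\beta,\eta)$ with
$\alpha < \beta$ and $\eta \in \{0, \pm\eps_1, \pm\eps_2\}$, and the
edge of type $E$ at $n$ joins $(\alpha,n)$ to $(\beta,n+\eta)$.

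A {\em phase} is an element $\pi$ of $G/QG \cup \{\infty\}$. For
finite $\pi$, the {\em $\pi$-digit} of $v = (\alpha,n)$ is
$n - \pi - d_\alpha \in G/QG$. We call $v$
\begin{itemize}
\item {\em $\pi$-hidden} if its $\pi$-digit lies in $D\delta$;
\item {\em $\pi$-close} if its $\pi$-digit has a coordinate in
      $[-8,8]$ modulo $Q$.
\end{itemize}
Let $I(v,\pi)$ be the set of all $i$ for which the $\pi$-digit of $v$
has the same $i$-th coordinate as some element of $D\delta$. For
$\pi = \infty$, no vertex is hidden or close, and
$I(v,\pi) = \varnothing$. We note three facts. A cell contains at
most three $\pi$-close vertices, one for each coordinate. If
$I(v,\pi) \ne \varnothing$, then $v$ is $\pi$-close. Finally, if
$\# I(v,\pi) = 3$, then $v$ is $\pi$-hidden, because $r + r' = 2r''$
has only trivial solutions in $D$.

For an edge type $E = (\alpha,\beta,\eta)$, the set
$$ \cA_E = \{d_\alpha + r\delta : r \in D\} \cup
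           \{d_\beta + r\delta + (Q-1)\eta : r \in D\} $$
is $i$-separated for every $i$. Observe that $n-\pi$ has the same
$i$-th coordinate modulo $Q$ as a point of $\cA_E$ if and only if
$i \in I(w,\pi)$ for an end $w$ of the edge of type $E$ at $n$.

We introduce an unknown layer $x_\lambda$ for each
$\lambda = (E,d,d',i)$, where $d$ and $d'$ run through
representatives of $G/QG$ such that $d$, $d'$ and the points of
$\cA_E$ have ten different $i$-th coordinates modulo $Q$. Let
$C_\lambda$ be the set provided by Lemma \ref{L2} for the blocks
$\cA_E$, $\{d\}$, $\{d'\}$. We say that the edge of type $E$ at $n$
{\em shows} the finite phase $\pi$ if, for all
$\lambda = (E,d,d',i)$,
$$ \begin{array}{ll}
  x_\lambda(n) \ne 0 & \text{whenever } n - \pi \equiv d \bmod Q, \\
  x_\lambda(n) = 0 & \text{whenever } n - \pi \in
        \{d'\} \cup C_\lambda \bmod Q.
\end{array} $$
It shows $\infty$ if $x_\lambda(n) = 0$ for all these $\lambda$.

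A phase $\pi$ is {\em admissible} at $v$ if $v$ is not $\pi$-hidden
and every edge from $v$ to a vertex that is not $\pi$-hidden shows
$\pi$. We call $x = (x_\lambda)$ a {\em clock} if every vertex has
an admissible phase. With the convention $n - \infty = \infty$, put
$$ \Delta^x_\alpha(n) =
   \{n - \pi : \pi \text{ is admissible at } (\alpha,n)\}. $$
This set is a function, independent of $n$, of the pattern of zeros
on the edges at $(\alpha,n)$. In particular, the clocks are the
solutions of a system.

\begin{prop}\label{PC}
Clocks have the following properties:
\begin{enumerate}
\item[i)] For each clock $x$ there is a unique phase $\pi$, called
   the phase of $x$, which is the only admissible phase at every
   vertex that is not $\pi$-close.
\item[ii)] If $x$ has phase $0$, then the layers
   $x'_\lambda = x_\lambda[d_\alpha]$, where $(\alpha,\beta,\eta)$ is
   the edge type of $\lambda$, form a clock $x'$. For all vertices
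   $(\gamma,n)$ and all $r \in D$ we have
   \begin{equation}\label{E2}
     \Delta^x_\gamma(d_\gamma + r\delta + Qn) = \Delta^{x'}_\gamma(n).
   \end{equation}
\item[iii)] Every periodic clock is equal to $x'$ for some periodic
   clock $x$ in which $0$ is admissible at all vertices that are not
   $0$-hidden.
\end{enumerate}
\end{prop}

We begin by comparing the two ends of an edge.

\begin{claim}\label{C1}
Let $\pi$ and $\pi'$ be admissible at the adjacent vertices $v$ and
$v'$, respectively. If $v$ is not $\pi'$-close, $v'$ is not
$\pi$-close, and $I(v',\pi') \subseteq I(v,\pi)$, then $\pi = \pi'$.
\end{claim}

In fact, the edge joining them, say of type $E$ at $n$, shows both
phases. Assume first that both are finite, let $d$ and $d'$ represent
$n-\pi$ and $n-\pi'$, and take $i \notin I(v,\pi)$. By our
assumptions, neither $d$ nor $d'$ shares its $i$-th coordinate with
a point of $\cA_E$. If $d_i \not\equiv d'_i \bmod Q$, then the layer
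with index $(E,d,d',i)$ would be both zero and non-zero at $n$. Hence
$\pi_i = \pi'_i$ for all $i \notin I(v,\pi)$, which gives $\pi = \pi'$
if $\# I(v,\pi) \le 1$. If $\# I(v,\pi) = 2$, then all three
coordinates of the $\pi$-digit of $v$ lie in $[-8,8]$, and one of them
is a coordinate of its $\pi'$-digit; this is impossible since $v$ is
not $\pi'$-close.

If exactly one of the phases is finite, define $d$ with this phase.
As before there is an $i$ such that $d$ does not share its $i$-th
coordinate with a point of $\cA_E$. Then some layer with index
$(E,d,d',i)$ is non-zero at $n$, and the edge does not show $\infty$.
This proves the claim.

\medskip

Now choose an admissible phase $\pi_v$ at every vertex $v$ of a
clock, and call $v$ {\em plain} if $I(v,\pi_v) = \varnothing$.

\begin{claim}\label{C2}
Each cell $n$ contains twelve plain vertices with the same phase
$\pi(n)$.
\end{claim}

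Call a pair of vertices in the cell bad if one of them is close for
the phase of the other. Among $s$ vertices there are at most $3s$ bad
pairs. Two vertices with the same non-empty set $I(v,\pi_v)$ form a bad
pair: otherwise they would have the same phase by Claim \ref{C1}, and
both are close for it. Since $\binom s2 \le 3s$ implies $s \le 7$, each
of the six possible non-empty sets occurs at most seven times. Hence
at least $60 - 42 = 18$ vertices are plain. One of them is in at most
six bad pairs with other plain vertices, and Claim \ref{C1} shows
that all the remaining plain vertices have its phase.

\begin{proof}[Proof of Proposition \ref{PC}]
Let $w$ be a vertex in the cell $n$ or $n \pm \eps_j$ that is not
$\pi(n)$-close, and let $\pi$ be any admissible phase at $w$. One of
the twelve vertices in Claim \ref{C2} is adjacent to $w$ and not
$\pi$-close, so $\pi = \pi(n)$ by Claim \ref{C1}. Taking for $w$ one
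of the twelve vertices of a neighbouring cell, we see that $\pi(n)$
does not depend on $n$. This gives i); the phase is unique because,
for any two phases, some vertex is close for neither.

Suppose that the phase is $0$, let $\lambda$ have edge type
$E = (\alpha,\beta,\eta)$, and consider the edge of type $E$ at
$c + Qn$, where $c \in C_\lambda$. If an end of this edge is $0$-close,
then a coordinate of $c$ is within $9$ of the corresponding coordinate
of $d_\alpha$ or $d_\beta$, respectively. By Lemma \ref{L2}.i), no end
is hidden and at most one end is close. Thus the edge shows $0$, that
is, $x_\lambda[c] = 0$. Lemma \ref{L2}.ii) now yields
$$ x_\lambda(d_\alpha + r\delta + Qn) = \pm x'_\lambda(n), \qquad
   x_\lambda(d_\beta + r\delta + Qn - \eta) = \pm x'_\lambda(n-\eta). $$
Therefore the edges at $(\gamma, d_\gamma + r\delta + Qn)$ in $x$
carry the same pattern of zeros as the edges at $(\gamma,n)$ in $x'$,
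and ii) follows.

For iii) we apply Lemma \ref{L2}.iii) to each $\lambda = (E,d,d',i)$,
giving the layers $x'_\lambda$, $\chi$ and $0$ to the blocks $\cA_E$,
$\{d\}$ and $\{d'\}$, and adjusting the sign of $x_\lambda$ if
necessary. Then every edge shows $0$, so $0$ is admissible at all
vertices that are not hidden. The hidden vertices see the same
patterns as the vertices of $x'$, hence they have admissible phases too.
\end{proof}

\section{Tilings in layers}\label{S4}

\begin{prop}\label{PT}
From a tile set $\tau$ one can construct a system that has a solution
if and only if $\tau$ admits a tiling, and a periodic solution if and
only if $\tau$ admits a periodic tiling.
\end{prop}

We first modify $\tau$ by allowing idle rows and columns, no two of
them adjacent, whose tiles simply pass the colours through. This is
again a tile set. Deleting the idle lines turns its tilings into
tilings by $\tau$ and preserves periodicity. Conversely, a tiling
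with periods $(m,0)$ and $(0,m)$ can be stretched to any period between
$m$ and $2m$. Thus we may assume: if $\tau$ admits a periodic tiling,
then it admits one with periods $(2^m,0)$ and $(0,2^m)$ for some $m$.

We write the colours as vectors in $\{0,1\}^s$; the colour of a
vector in $\F^s$ is obtained by replacing its non-zero entries by
$1$. Our unknowns are the layers $x_\lambda$ and two $s$-tuples $h$
and $g$ of layers. Write the elements of $D$ as $r = a + 3b$ with
$a, b \in \{0,1\}$, and put $\sigma = 10\delta$. We use Lemma \ref{L2}
twice with $i = 3$, both times starting from the four blocks
$\{r\delta, d_1 + r\delta\}$, $r \in D$:
\begin{itemize}
\item adding $(2+3b)\delta - Q\delta$ to the block of $r = 3b$ for
   $b = 0, 1$, and adding the blocks $\{\sigma\}$ and
   $\{\sigma+\delta\}$, we get a set $C_h$;
\item adding $(6+a)\delta - 3Q\delta$ to the block of $r = a$ for
   $a = 0, 1$, and adding the blocks $\{\sigma\}$ and
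   $\{\sigma+3\delta\}$, we get a set $C_g$.
\end{itemize}
Here are the rules of our system; the inclusions are meant modulo $Q$.
\begin{enumerate}
\item[(A)] $x$ is a clock.
\item[(B)] For $\alpha \in \{0,1\}$: if
   $\Delta^x_\alpha(n) \subseteq C_h$, then $h(n) = 0$, and if
   $\Delta^x_\alpha(n) \subseteq C_g$, then $g(n) = 0$.
\item[(C)] If $\Delta^x_0(n) \subseteq \{\sigma,\infty\}$, then the
   colours of $h(n)$, $h(n+\delta)$, $g(n)$, $g(n+3\delta)$ are the
   left, right, lower and upper colours of a tile in $\tau$.
\end{enumerate}

Suppose that $(x,h,g)$ satisfies (A) and (B) and that $x$ has phase
$0$. For $c \in C_h$, the vertices $(0,c+Qn)$ and $(1,c+Qn)$ are not
both $0$-close, so $h[c] = 0$; the same goes for $g$. Putting
$h_r = h[r\delta]$ and $g_r = g[r\delta]$, we find
$h_r = h[d_1 + r\delta]$, $g_r = g[d_1+r\delta]$, and
\begin{equation}\label{E3}
  h((2+3b)\delta + Qn) = h_{3b}(n+\delta), \qquad
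  g((6+a)\delta + Qn) = g_a(n+3\delta).
\end{equation}
By (\ref{E2}), each $(x',h_r,g_r)$ again satisfies (A) and (B).

Translating $x$ by $Qn$ translates $x'$ by $n$. Thus we can form the
clocks $x = x^{(0)}$, $x' = x^{(1)}$, \ldots, $x^{(m)}$ as long as
we meet only finite phases, and after a translation we may assume
that $x^{(0)}, \ldots, x^{(m-1)}$ have phase $0$. Define maps
$z_m: \Z^2 \lra G$ by $z_0(a,b) = (a+3b)\delta$ and
$$ z_{m+1}(2a+a_0, 2b+b_0) = (a_0+3b_0)\delta + Q z_m(a,b),
   \qquad a_0, b_0 \in \{0,1\}. $$
Then (\ref{E2}) gives
\begin{equation}\label{E4}
 \Delta^x_0(z_m(a,b) + Q^m n) = \Delta^{x^{(m)}}_0
   \big(n + z_0(\lfloor a/2^m \rfloor, \lfloor b/2^m \rfloor)\big).
\end{equation}

\begin{claim}\label{C3}
In this situation we have, for all $a, b \in \Z$ and $n \in G$,
\begin{align*}
 h(z_m(a,b) + Q^m n + \delta)  & = h(z_m(a+1,b) + Q^m n), \\
 g(z_m(a,b) + Q^m n + 3\delta) & = g(z_m(a,b+1) + Q^m n).
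\end{align*}
\end{claim}

The first identity is trivial if $m = 0$ or if $a$ is even. Otherwise
write $a = 2a'+1$ and $b = 2b'+b_0$. By (\ref{E3}) the left hand side
is $h_{3b_0}(z_{m-1}(a',b') + Q^{m-1}n + \delta)$. By induction on $m$
this equals $h_{3b_0}(z_{m-1}(a'+1,b') + Q^{m-1}n)$, which is the right
hand side. The second identity is proved in the same way.

\begin{claim}
If the system has a solution, then $\tau$ admits a tiling. If it has a
periodic solution, then $\tau$ admits a periodic tiling.
\end{claim}

Assume that some $x^{(m)}$ has phase $\infty$. By (\ref{E4}) and (C)
there is a tile at each point $z_m(a,b)$, and these tiles form a
tiling by Claim \ref{C3}. Adding $2^m$ to $a$ or $b$ changes
$z_m(a,b)$ by a fixed vector, so this tiling is periodic if $h$ and $g$
are.

If all phases are finite, then for any $m$ we may assume that
$x^{(0)}, \ldots, x^{(m)}$ have phase $0$. The vertex $(0,\sigma)$ is
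not $0$-close, so the points $z_m(a,b) + Q^m\sigma$ with
$0 \le a, b < 2^m$ carry a tiling of a square of side $2^m$. By
compactness $\tau$ tiles the plane. In this case the solution is not
periodic: a period of $x^{(j)}$ preserves the phase, hence has the form
$Qn$, and $n$ is a period of $x^{(j+1)}$. Thus every period of $x$ lies
in $\bigcap Q^jG = 0$.

\begin{claim}
If $\tau$ admits a tiling, then the system has a solution. If it admits
a periodic tiling, then the system has a periodic solution.
\end{claim}

Fix a tiling, and let $l(a,b) \in \{0,1\}^s$ be the left colour of its
tile at $(a,b)$. Fix $m$, and let $x^{(m)}$ be the clock all of whose
layers vanish; it has phase $\infty$. Proposition \ref{PC}.iii)
provides periodic clocks $x^{(m-1)}, \ldots, x^{(0)} = x$. For
$j = m, \ldots, 0$ and $0 \le a, b < 2^j$ we define periodic tuples
$h^{j,a,b}$ of layers, starting with $h^{m,a,b} = l(a,b)\chi$. For
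$j < m$ we use Lemma \ref{L2}.iii) to find a tuple $H = h^{j,a,b}$ with
$H[c] = 0$ for $c \in C_h$ and
\begin{gather*}
 H[(a_0+3b_0)\delta] = h^{j+1,\,a+2^ja_0,\,b+2^jb_0}
      \qquad (a_0, b_0 \in \{0,1\}), \\
 H[\sigma] = l(a,b)\chi, \qquad H[\sigma+\delta] = l(a+2^j,b)\chi .
\end{gather*}
The $g^{j,a,b}$ are defined likewise from the lower colours, the
colour at $(a,b+2^j)$ being put at $\sigma + 3\delta$. With
$h = h^{0,0,0}$ and $g = g^{0,0,0}$ we have
$h(z_j(a,b) + Q^jn) = h^{j,a,b}(n)$, and similarly for $g$.

Each triple $(x^{(j)}, h^{j,a,b}, g^{j,a,b})$ satisfies (B). For
$j = m$ the rule is void. For $j < m$ it holds at a vertex
$(\alpha,n)$ that is not hidden because $n \in \Delta_\alpha(n)$
there, and at hidden vertices by (\ref{E2}) and descending induction.

As for (C), every point of $G$ has the form $z_j(a,b) + Q^jn$ with
$0 \le a, b < 2^j$, where either $j = m$, or $j < m$ and
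$n \notin D\delta \bmod Q$. If $j < m$, then $n$ belongs to the set
(\ref{E4}), so (C) is void unless $n \equiv \sigma \bmod Q$. In that
case Claim \ref{C3} shows that the four colours are those of the tile
at $(a,b)$; for $a = 2^j-1$ observe that
$h(z_j(2^j,b) + Q^jn) = h^{j,0,b}(n+\delta)$ has the colour $l(2^j,b)$.
If the tiling has periods $(2^m,0)$ and $(0,2^m)$, then the same
argument works for $j = m$, and we have found a periodic solution.
In general, (C) can fail only on $4^m$ residue classes modulo $Q^mG$.
Their density tends to $0$ as $m \lra \infty$, so all rules can be
satisfied on arbitrarily large balls, and compactness yields a solution.

This completes the proof of Proposition \ref{PT}.

\section{Normed lattices}\label{S5}

A {\em normed lattice} of index $e \ge 1$ is a free $R$-module $L$ of
finite rank together with functions $\nu_i$ on $L \otimes k_i$
($i = 1, 2, 3$), each of the form
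\begin{equation}\label{E5}
  \nu_i\Big(\sum_j c_jb_j\Big) = \min_j\,(e \ord_i c_j + w_j)
\end{equation}
for a $k_i$-basis $(b_j)$ and integers $w_j$, which we call the
{\em weights} at $i$. For $a \in G$ put
$$ L(a) = \{y \in L : \nu_i(y) \ge a_i \text{ for } i = 1, 2, 3\}. $$
Direct sums are normed by taking the minimum, so that
$(L \oplus L')(a) = L(a) \oplus L'(a)$. An $\F$-linear form
$\phi: L \lra \F$ is called {\em exceptional} if it is non-zero on
$L(a)$ for every $a \in G$, and {\em rational} if it vanishes on
$\fa L$ for some non-zero ideal $\fa$ of $R$.

\begin{prop}\label{PL}
From a system one can construct a normed lattice that carries an
exceptional form if and only if the system has a solution, and a
rational exceptional form if and only if the system has a periodic
solution.
\end{prop}

The proof needs two lemmas. The first one simplifies the rules.

\begin{lem}\label{L3}
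From a system one can construct an integer $s$, a power $Q$ of $p$ and
subsets $Y, Z_1, \ldots, Z_s$ of $G/QG$ such that the conditions
\begin{equation}\label{E6}
  x_j(n) = 0 \text{ for } n \in Z_j, \qquad
  (x_1(n), \ldots, x_s(n)) \ne 0 \text{ for } n \in Y
\end{equation}
on $s$ layers have a solution (a periodic solution) if and only if the
given system has one.
\end{lem}

\begin{proof}
We may assume that each rule involves each layer at most once: an
occurrence of $y(n+\eta)$ can be replaced by $y^*(n)$, where $y^*$ is
a new layer subject to the rule that $y^*(n) = 0$ if and only if
$y(n+\eta) = 0$. Let $y_1, \ldots, y_s$ be the layers. To $y_j$ we
attach new layers $c_{j,0}, \ldots, c_{j,q-1}$, and we demand that
$c_{j,0} = 0$ and $c_{j,l}(n) - c_{j,l'}(n) \ne 0$ for $l \ne l'$. The
multiples of $\chi$ have these properties. Now
\begin{align*}
 y_j(n) \ne 0 & \iff y_j(n) - c_{j,0}(n) \ne 0, \\
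 y_j(n) = 0   & \iff y_j(n) - c_{j,l}(n) \ne 0 \text{ for all } l \ge 1.
\end{align*}
By the distributive law, all conditions other than $c_{j,0} = 0$ can
therefore be written as clauses of the following shape: for every $n$,
at least one of $s$ differences $y(n+\eta) - y'(n+\eta')$ is non-zero,
where $y$ and $y'$ in the $j$-th difference are taken from
$y_j, c_{j,0}, \ldots, c_{j,q-1}$. Missing differences are filled in
by $c_{j,0}(n) - c_{j,0}(n)$.

Number the clauses and fix $j$. If the $j$-th difference in clause $m$
is $y(n+\eta) - y'(n+\eta')$, put $2m\eps_1 - Q\eta$ into a block
belonging to $y$, and $(2m+1)\eps_1 - Q\eta'$ into a block belonging to
$y'$. For large $Q$, Lemma \ref{L2} applies with $i = 3$. Let $Z_j$
consist of the resulting set $C$ and the block of $c_{j,0}$. Then a
layer $x_j$ that vanishes on $Z_j$ determines one layer for each block,
with $c_{j,0} = 0$. Every choice of such layers arises in this way,
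and periodic ones arise from a periodic $x_j$. Since
$x_j(2m\eps_1 + \eps_2 + Qn) = y(n+\eta) - y'(n+\eta')$, we can take for
$Y$ the set of all $2m\eps_1 + \eps_2$.
\end{proof}

Exceptional forms are defined by non-vanishing conditions alone,
whereas (\ref{E6}) also prescribes zeros. These will be forced by a
triangular array of lines attached to three flags, as in the work of
Fock and Goncharov \cite{FG}.

\begin{lem}\label{L4}
There exist an integer $m$, a finite dimensional $\F$-vector space $W$
with three filtrations
$W = W_i^0 \supseteq \ldots \supseteq W_i^{m+1} = 0$, and non-zero
vectors $v_a \in W$ indexed by
$T = \{a \in \Z_{\ge 0}^3 : a_1+a_2+a_3 = m\}$, such that:
\begin{enumerate}
\item[i)] for $a \in \Z_{\ge 0}^3$, the space
   $W_1^{a_1} \cap W_2^{a_2} \cap W_3^{a_3}$ is $\F v_a$ if $a \in T$,
   and $0$ if $a_1+a_2+a_3 > m$;
\item[ii)] there are $o \in T$ and $T_0 \subseteq T \setminus \{o\}$
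   such that some linear form $\phi_0$ on $W$ is non-zero at all $v_a$
   with $a \in T_0$, and every such form vanishes at $v_o$.
\end{enumerate}
\end{lem}

\begin{proof}
Let the $v_a$ with $a_3 = 0$ be a basis of $W = \F^{m+1}$, and put
$v_a = v_{a+\eps_1} + \gamma_a v_{a+\eps_2}$ for $a_3 > 0$, where
$\gamma_a \in \F^\times$. The coefficient of the basis vector
$v_{a+a_3\eps_1}$ in $v_a$ is $1$, so $v_a \ne 0$. Let $W_i^b$ be spanned
by the $v_a$ with $a_i \ge b$.

The spaces $W_1^{a_1}$ and $W_2^{a_2}$ are spanned by basis vectors.
Their intersection $U$ is $0$ if $a_1+a_2 > m$. Otherwise it has
dimension $b+1$, where $b = m-a_1-a_2$, and it contains a vector from
each of the rows $0, \ldots, b$ of our array (rows are numbered by the
third coordinate). The space $W_3^c$ is spanned by row $c$, so its
dimension is at most $m+1-c$. Since row $c+1$ and any one vector of row
$c$ generate row $c$, we have $U + W_3^{b+1} = W$. Counting dimensions
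we get $U \cap W_3^{b+1} = 0$ and $\dim (U \cap W_3^b) \le 1$, and this
proves i).

Now choose the $\gamma_a$ independently at random. Going through the
rows in order, we see that a given linear form is non-zero at all $v_a$
with probability at most $(1 - \frac1{q-1})^{m(m+1)/2}$. There are only
$q^{m+1}$ linear forms, so for large $m$ the $\gamma_a$ can be chosen
in such a way that every form vanishes at some $v_a$. Take a minimal
subset of $T$ with this property and write it as $T_0 \cup \{o\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PL}]
We may assume that the system is (\ref{E6}). For $1 \le j \le s$ and
$a \in T$ put $l_j = (m+1)^j$ and $P_j(a) = l_j(a-o) \in G$, and fix
$e > 2ml_s$. The points $P_j(a)$ with $a \ne o$ are non-zero and
pairwise distinct modulo $eG$. Let $L_j = W \otimes_\F R$ be the normed
lattice of index $e$ in which $\nu_i$ is defined by a basis of $W$
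adapted to the $i$-th filtration, a basis vector in
$W_i^b \setminus W_i^{b+1}$ having the weight $l_j(b-o_i)$. We claim that
\begin{equation}\label{E7}
  L_j(P_j(a) + en) = \F u^nv_a \qquad (a \in T,\ n \in G),
\end{equation}
and that $L_j(b) = 0$ for all other $b \in G$.

Indeed, let $0 \ne y \in L_j(b)$, and let $n_i$ be the least value of
$\ord_i$ on the coordinates of $y$ in a basis of $W$. Then
$b_i \le \nu_i(y) \le en_i + l_j(m-o_i)$, and summing over $i$ gives
$n_1+n_2+n_3 \ge 0$. But a non-zero $c \in R$ satisfies
$\sum_i \ord_i c \le 0$, with equality only for the constant multiples
of the units $u^n$. Hence $n \in G$ and $y = u^nv$ with $v \in W$. If
$a_i$ is maximal with $v \in W_i^{a_i}$, then
$\nu_i(y) = en_i + l_j(a_i-o_i)$, so $a_1+a_2+a_3 \ge m$.
Lemma \ref{L4}.i) now shows that $a \in T$, $v \in \F v_a$ and
$b = P_j(a) + en$, as claimed.

Next we regard $L_1 \oplus \ldots \oplus L_s$ as a module over
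$R_Q \simeq R$. With the same functions $\nu_i$ it is a normed lattice
of index $eQ$: multiply the bases in (\ref{E5}) by the powers
$0, \ldots, Q-1$ of a uniformizer of $k_i$. Call the classes
$$ P_j(a) + en \quad (a \in T_0,\ n \in Z_j) \qquad \text{and} \qquad
   en \quad (n \in Y) $$
of $G/eQG$ active. For each of the other classes we choose a
representative $b$ and add a summand of rank $1$ and index $eQ$ whose
generator has the weights $b_1, b_2, b_3$. This summand contributes to
$L(b')$ only if $b' \equiv b \bmod eQG$, and then it contributes the
line through a unit multiple of the generator. Let $L$ be the
resulting lattice.

Let $\phi$ be exceptional, and let $x_j(n)$ be its value at
$u^nv_o \in L_j$. For $n \in Z_j$, (\ref{E7}) shows that $\phi$ is
non-zero at $u^nv_a \in L_j$ for all $a \in T_0$, hence $x_j(n) = 0$ by
Lemma \ref{L4}.ii). For $n \in Y$, the space $L(en)$ is spanned by the
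$s$ vectors $u^nv_o$, so not all $x_j(n)$ vanish. Thus (\ref{E6})
holds, and the $x_j$ are periodic if $\phi$ is rational.

Conversely, let $(x_j)$ solve (\ref{E6}), and choose a linear form
$\psi$ on $W$ with $\psi(v_o) = 1$. Define $\phi$ on $L_j$ by
$$ \phi(u^nv) = \chi(n)\phi_0(v) + x_j(n)\psi(v), $$
and on the summands of rank $1$ by the layer $\chi$. Then $\phi$ is
exceptional, and it is rational if the $x_j$ are periodic.
\end{proof}

\section{Normed lattices in function fields}\label{S6}

It remains to realize a normed lattice inside a function field. We
first make its dual into an ideal, using the correspondence between
matrices and line bundles on spectral curves (see Beauville,
Narasimhan and Ramanan \cite{BNR}). In order to get a maximal order
we need Ekedahl's sieve \cite{Eke} in the following form
(Poonen \cite[Lemma 5.1]{Poo}):

\begin{prop}\label{PS}
Let $F_1, F_2 \in \F[t][X_1, \ldots, X_r]$ be coprime in
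$k[X_1, \ldots, X_r]$. The upper density of the set of
$a \in \F[t]^r$ for which $F_1(a)$ and $F_2(a)$ have a common prime
factor of degree greater than $m$ tends to $0$ as $m \lra \infty$.
\end{prop}

Here densities are taken with respect to the sets of all $a$ whose
entries have degree below a bound tending to infinity. The
substitution of $p$-th powers by which we control derivatives below
is also due to Poonen.

\begin{prop}\label{PI}
Let $L$ be a normed lattice of index $e \ge 2$, and let $f$ be at least
its rank. Then there exist a finite extension $K_0$ of $k$ with exactly
one place above each of $0, 1, \infty$, these places having residue
degree $f$, a fractional ideal $\fc$ of the integral closure $\OO$ of
$R$ in $K_0$, a power $\kappa_0$ of $q^f$, and a surjection
$\xi \mapsto \phi_\xi$ from $\K_0$ onto $\Hom_\F(L,\F)$, such that
\begin{enumerate}
\item[i)] $\phi_\xi$ is exceptional if and only if
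      $M(\xi,\fc) \ge \kappa_0$;
\item[ii)] $K_0$ is mapped onto the set of rational forms.
\end{enumerate}
\end{prop}

A lattice of rank $1$ whose generator has weights with negative sum
has $L(a) = 0$ for all $a \in G$. We may add such summands to $L$,
since a form on the sum is exceptional if and only if its restriction
to $L$ is. Their weights can be prescribed modulo $e$. Thus we may assume
that $L$ has rank $d = ef$ and that, for each $i$, every residue class
modulo $e$ occurs exactly $f$ times among the weights.

Put $\Lambda = \Hom_R(L, R\,dt)$ and $\Lambda_i = \Lambda \otimes k_i$.
For $\xi = (\xi_i) \in \prod \Lambda_i$ and $y \in L$ let
$\phi_\xi(y) = \sum_i \Res_i \xi_i(y)$. By Serre duality,
$\xi \mapsto \phi_\xi$ identifies $(\prod \Lambda_i)/\Lambda$ with
$\Hom_\F(L,\F)$. This is an isomorphism of $R$-modules, so the torsion
submodule $(\Lambda \otimes k)/\Lambda$ corresponds to the rational
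forms. In the notation of (\ref{E5}), define
$$ \nu_i^*(\xi_i) = \min_j \,(e \ord_i \xi_i(b_j) - w_j), \qquad
   \nu^*(\xi) = \nu_1^*(\xi_1) + \nu_2^*(\xi_2) + \nu_3^*(\xi_3). $$

\begin{claim}\label{C4}
The form $\phi_\xi$ is exceptional if and only if
$\nu^*(\xi-\alpha) \le 2-3e$ for all $\alpha \in \Lambda$.
\end{claim}

For $a \in G$, the space $L(a)$ is the intersection of $L$ with the
compact open subgroup of $\prod (L \otimes k_i)$ given by
$\nu_i \ge a_i$. The annihilator of this subgroup under the residue
pairing is given by
$\ord_i \xi_i(b_j) \ge -\lceil (a_i-w_j)/e \rceil$, that is, by
$\nu_i^*(\xi_i) \ge 1-e-a_i$. It is open, so its sum with $\Lambda$ is
closed and equals the annihilator of $L(a)$. Letting $a$ run through
$G$ we obtain the claim.

\begin{claim}\label{C5}
For each $i$ there is a non-empty open set $\Omega_i$ of endomorphisms
of $\Lambda_i$, stable under multiplication by $k_i^\times$, with the
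following property: for $\theta \in \Omega_i$, the algebra
$k_i[\theta]$ is a field with ramification index $e$ and residue degree
$f$, and $\nu_i^*(zy) = \ord z + \nu_i^*(y)$ for all
$z \in k_i[\theta]$ and $y \in \Lambda_i$.
\end{claim}

Let $E = k_i(\theta_1)$ be a separable extension with these invariants.
By our assumption on the weights, we can identify $\Lambda_i$ with the
$k_i$-vector space $E$ so that $\nu_i^*$ becomes the normalized
valuation $\ord$. If an endomorphism $\theta$ is close to
multiplication by $\theta_1$, then by Hensel's lemma its characteristic
polynomial has a root $\theta_2 \in E$ close to $\theta_1$, and
$\theta_2$ still generates $E$. The linear map sending $\theta_2^j$ to
$\theta^j(1)$ for $0 \le j < d$ conjugates $\theta_2$ into $\theta$. It
is close to the identity and therefore preserves $\ord$. Thus $\theta$
has the required property, and so do its scalar multiples.

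\begin{claim}\label{C6}
There is an endomorphism $\theta$ of $\Lambda$ which lies in
$\Omega_1$, $\Omega_2$ and $\Omega_3$ and for which $R[\theta]$ is
integrally closed.
\end{claim}

Choose an $R$-basis of $\Lambda$ and write endomorphisms as matrices.
Let $X$ be the closed set of all pairs $(A,A')$ of $d \times d$
matrices over the algebraic closure of $\F$ such that $A$ has a multiple
eigenvalue $y$ with $\tr(\adj(y-A)A') = 0$. It has codimension at least
$2$: having a multiple eigenvalue is one condition on $A$; if
$\adj(y-A) \ne 0$ there is a non-trivial linear condition on $A'$; and
the matrices with an eigenspace of dimension at least $2$ have
codimension $3$. If $(\theta, d\theta/dt)$ avoids $X$ modulo every prime
$\fp \nmid t(1-t)$ of $\F[t]$, then the curve $\det(y - \theta(t)) = 0$
is smooth for $t \ne 0, 1$. For $\theta \in \Omega_1$ this curve is
irreducible with coordinate ring $R[\theta]$, which is then integrally
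closed.

By the Chinese remainder theorem there are a matrix $\theta_0$ over
$\F[t]$ and a power $\mu$ of $t^p(1-t)^p$ such that all matrices
$\theta = \theta_0 + \mu A$ with $A$ over $\F[t]$ lie in $\Omega_1$ and
$\Omega_2$. Each $A$ can be written uniquely as
$\sum_{j=0}^{p-1} t^jA_j^{(p)}$, where $A_j^{(p)}$ is obtained by raising
the entries of a matrix $A_j$ over $\F[t]$ to the $p$-th power. Then
$$ \theta = \theta_0 + \mu \sum_j t^jA_j^{(p)}, \qquad
   \frac{d\theta}{dt} = \frac{d\theta_0}{dt}
        + \mu \sum_j jt^{j-1}A_j^{(p)}. $$
Over $k$, and modulo each $\fp \nmid t(1-t)$, the map from $(A_j)$ to
$(\theta,d\theta/dt)$ is a Frobenius map followed by a surjective affine
map. This has two consequences. First, the preimage of $X$ has
codimension at least $2$, and two coprime polynomials vanishing on $X$
pull back to polynomials to which Proposition \ref{PS} applies. Second,
$(\theta,d\theta/dt)$ is uniformly distributed modulo $\fp$, so the
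proportion $c_\fp$ of all $(A_j)$ for which it lies in $X$ modulo $\fp$
is $O(q^{-2\deg \fp})$. We have $c_\fp < 1$, because over every finite
field there are matrices without multiple eigenvalues. Hence
$\prod (1-c_\fp) > 0$.

Let the entries of the $A_j$ run through the polynomials of degree less
than $b$, so that those of $A$ run through the polynomials of degree
less than $pb$. For large $b$ we can ensure $\theta \in \Omega_3$ by
prescribing a fixed number of the highest coefficients of $A$. This
leaves a proportion $c_\infty > 0$ independent of $b$, and for large
$b$ it is independent of any fixed congruence condition. So the
proportion of those $A$ that also avoid $X$ at all $\fp \nmid t(1-t)$ of
degree at most $m$ is eventually at least $c_\infty\prod(1-c_\fp)$.
For large $m$, Proposition \ref{PS} shows that the remaining primes
exclude a smaller proportion than this. The claim follows.

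\begin{proof}[Proof of Proposition \ref{PI}]
Put $K_0 = k(\theta)$ and $\OO = R[\theta]$. By Claim \ref{C5}, $K_0$
is a field of degree $d$ with the required places. For a fixed non-zero
$y \in \Lambda$, the map $z \mapsto zy$ identifies $K_0$ with
$\Lambda \otimes k$, the algebra $\K_0$ with $\prod \Lambda_i$, and some
fractional ideal $\fc$ with $\Lambda$. Claim \ref{C5} gives
$N(z) = q^{f(\nu^*(y) - \nu^*(zy))}$, so by Claim \ref{C4} we can take
$\kappa_0 = q^{f(\nu^*(y)+3e-2)}$.
\end{proof}

Finally we pass from the ideal $\fc$ to a ring of integers.

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Propositions \ref{PT}, \ref{PL} and \ref{PI} to $\tau$, choosing
$f$ so large that $q^f \ge c$. Let $S_0$ be the set of the three places
of $K_0$ above $0, 1, \infty$, and write $|\cdot|_i$ for their absolute
values and $N_0$ for the norm of $K_0$. Put $\ell = 2$ if $p$ is odd,
and $\ell = 3$ if $p = 2$.

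The divisor class group of $K_0$ modulo the classes $\ell v$,
$v \in S_0$, is finite, and by Chebotarev's theorem each of its
elements contains infinitely many primes. Choose a prime $\fq_1$ of
$\OO$ in the class of $\ell\fc - \sum_{v \in S_0} v$, and then a prime
$\fq_2$ of large norm in the trivial class. We get an element
$\gamma \in K_0$ with
$$ \gamma\OO = \fc^{-\ell}\fq_1\fq_2^{\ell-1} $$
whose order at each place of $S_0$ is congruent to $1$ modulo $\ell$.
Let $K = K_0(\rho)$, where $\rho^\ell = \gamma$. In this Kummer
extension the places of $S_0$ are totally ramified, so the set $S$ of
places above them has three elements. Moreover
$$ \OO_S = \bigoplus_{j < \ell} \fc_j\rho^j, \qquad
   \fc_0 = \OO, \quad \fc_1 = \fc, \quad \fc_2 = \fc^2\fq_2^{-1}. $$
If we write $\xi \in \K$ as $\sum_{j<\ell} \xi_j\rho^j$ with
$\xi_j \in \K_0$, then its absolute value at the $i$-th place of $S$ is
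$\max_j |\xi_j|_i^\ell\,|\gamma|_i^j$. Put
$\kappa = \kappa_0^\ell N_0(\gamma)$. Looking at the term $j = 1$, we
see that $M(\xi_1,\fc) \ge \kappa_0$ implies $M(\xi) \ge \kappa$.

Assume now that $M(\xi_1,\fc) < \kappa_0$. Then there are
$\alpha_1 \in \fc$ and positive numbers $r_i$ with
$r_1r_2r_3 = \kappa_0q^{-f}$ and $|\xi_1-\alpha_1|_i \le r_i$. By
Riemann--Roch there is a constant $C$, depending only on $K_0$ and
$S_0$, such that for every fractional ideal $\fa$ the translates by
$\fa$ of a box $\{z : |z|_i \le s_i\}$ cover $\K_0$ whenever
$s_1s_2s_3 \ge C \cdot N_0(\fa)$. For $j \ne 1$ we take $\fa = \fc_j$
and $s_i = r_i|\gamma|_i^{(1-j)/\ell}$. Up to a factor that depends
neither on $\xi$ nor on $\fq_2$, the quotient $s_1s_2s_3/N_0(\fc_j)$
equals $N_0(\fq_2)^{(\ell-1)/\ell}$ for $j = 0$, and
$N_0(\fq_2)^{1/3}$ for $j = 2$. Thus, if $\fq_2$ was chosen large
enough, there are $\alpha_j \in \fc_j$ with
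$|\xi_j-\alpha_j|_i^\ell\,|\gamma|_i^j \le r_i^\ell\,|\gamma|_i$ for all
$i$ and $j$. This shows that
$M(\xi) \le \kappa q^{-f\ell} \le \kappa/c$.

We have seen that $M(\xi) \ge \kappa$ if $\phi_{\xi_1}$ is exceptional,
and $M(\xi) \le \kappa/c$ otherwise. As $\xi$ runs through $\K$ or $K$,
the form $\phi_{\xi_1}$ runs through all forms or all rational forms,
respectively. Assertions i) and ii) now follow from Propositions
\ref{PT} and \ref{PL}.

All steps are effective. The coefficients in Lemma \ref{L4}, the matrix
$\theta$ and the element $\gamma$ have been shown to exist, and they can
be found by searching, because the conditions imposed on them can be
checked in finitely many steps.
\end{proof}

\section{Some Open Problems}

The most obvious question is the one of Lenstra mentioned in the
introduction: is there a norm-Euclidean ring $\OO_S$ in a function
field for which $\K \ne \OO_S + V_1$? By Theorem \ref{T1}, a proof that
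there is none would have to use a special property of the bound $1$.
Similarly, we do not know whether it is decidable if such a ring is
norm-Euclidean.

In our examples, a subgroup of finite index of the unit group lies in a
rational subfield over which $K$ has very large degree. Is
$M(K) = M(\K)$ for cubic extensions of $\F_q(t)$ in which $S$ consists
of three places above $\infty$? What is the smallest genus for which
the two minima can differ? We also expect that there are examples with
any given value $\# S \ge 4$, but Claim \ref{C1} uses the fact that
there are exactly three places.

\end{document}
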